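\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\S{\Sigma}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\H{{\rm H}}
\def\A{\mathcal{A}}
\def\I{\mathcal{I}}
\def\K{\mathcal{K}}
\def\V{\mathcal{V}}
\def\SK{\mathcal{SK}}
\def\SI{\mathcal{SI}}
\def\Mod{{\rm Mod}}
\def\PMod{{\rm PMod}}
\def\Sp{{\rm Sp}}
\def\SL{{\rm SL}}
\DeclareMathOperator{\cd}{cd}

\begin{document}

\title[Centralizers of involutions in the Johnson kernel]{On the top homology of centralizers of involutions\\ in the Johnson kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $s$ be an orientation-preserving involution with a fixed point on a closed surface of genus $g\ge 2$. We prove that the centralizer of $s$ in the Johnson kernel has cohomological dimension $g-1$, whatever the genus of the quotient surface. For the subgroup that fixes each fixed point of $s$, we show that abelian cycles of separating twists which induce different symplectic splittings are linearly independent in the top homology group. If $s$ is hyperelliptic, then this subgroup is the hyperelliptic Torelli group. In this case we find, in every genus, an explicit basis of the subgroup of top homology generated by such abelian cycles. Such a basis was previously known only for $g\le 3$.
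\end{abstract}
\maketitle

\section{Introduction}

Let $\S$ be a closed connected oriented surface of genus $g\ge2$, and put $\H=\H_1(\S,\Z)$. The \emph{Torelli group} $\I_g$ consists of the elements of the mapping class group $\Mod(\S)$ that act trivially on $\H$. Dehn twists about separating curves generate a subgroup $\K_g\subseteq\I_g$, the \emph{Johnson kernel}. For a space $Y$ with base point $z$, denote by $N(Y,z)$ the largest nilpotent quotient of $\pi_1(Y,z)$ of class two. By the work of Johnson \cite{Johnson}, a mapping class belongs to $\K_g$ exactly when it acts on $N(\S,z)$ by an inner automorphism.

Fix an orientation-preserving involution $s$ of $\S$ with at least one fixed point. The projection $p\colon\S\to S=\S/s$ is a double cover branched over a finite set $B$. If $S$ has genus $h$ and $|B|=2m$, then
\begin{equation}\label{RH}
g=2h+m-1 .
\end{equation}
Denote by $\SK(s)\subseteq\K_g$ the group of classes represented by homeomorphisms that commute with $s$ and fix each fixed point of $s$. It has finite index in the centralizer of $s$ in $\K_g$. When $h=0$, it equals the centralizer of $s$ in all of $\I_g$, that is, the \emph{hyperelliptic Torelli group} $\SI_g$; see Section \ref{sec6}.

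Mess \cite{Mess} showed that $\SI_2=\K_2=\I_2$ is free, with one generator for each symplectic splitting of $\H$. Bestvina, Bux and Margalit \cite{BBM} introduced the complex of cycles and used it to prove that $\cd\K_g=2g-3$. Gaifullin \cite{Gaifullin} showed that $\H_{2g-3}(\K_g,\Z)$ has infinite rank, and Spiridonov \cite{Sp1} found all relations between the abelian cycles of separating twists in this group.

The symmetric version has been studied for $h=0$. Brendle, Childers and Margalit \cite{BCM} proved that $\cd\SI_g=g-1$ and that $\H_{g-1}(\SI_g,\Z)$ has infinite rank. Recently Spiridonov \cite{Sp2} treated the abelian cycles of separating twists in $\H_2(\SI_3,\Z)$. He showed that they are linearly independent and are indexed by certain symplectic splittings. Two problems remain: to describe these cycles for $g\ge4$, and to find the cohomological dimension for the other involutions. We solve both.

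\begin{theorem}\label{main1}
The group $\SK(s)$, and the centralizer of $s$ in $\K_g$, have cohomological dimension $g-1$.
\end{theorem}

For involutions without fixed points the answer is $g-2$; see Remark \ref{free}.

Curves are simple and closed. The components of a \emph{multicurve} are disjoint, essential, nonperipheral and pairwise nonisotopic. Cutting $S$ along a multicurve in $S\setminus B$ gives \emph{pieces}. The \emph{holes} of a piece are its boundary circles and the points of $B$ that it contains. A curve in $S\setminus B$ is \emph{odd} if its preimage is connected, and \emph{even} otherwise. Points of $B$ count as odd holes.

\begin{definition}
A multicurve $D\subset S\setminus B$ is \emph{simple} if every component of $p^{-1}(D)$ separates $\S$, and every piece is of one of the following types:
\begin{itemize}
\item[(a)] a sphere with four holes, all of them odd;
\item[(b)] a sphere with three holes;
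\item[(c)] a torus with one boundary circle and no points of $B$, whose preimage is disconnected.
\end{itemize}
\end{definition}

A simple multicurve has $g-1$ components (Lemma \ref{count}). For a component $d$, let $\tau_d\in\SK(s)$ be the product of the Dehn twists about the components of $p^{-1}(d)$. These elements commute, so after ordering them we get a homomorphism $\Z^{g-1}\to\SK(s)$. The image of the fundamental class is the \emph{simple abelian cycle}
$$\A(D)\in\H_{g-1}(\SK(s),\Z).$$
Changing the order affects only its sign.

A \emph{symplectic splitting} is an unordered orthogonal decomposition of $\H$ into $g$ summands of rank two. Cutting $\S$ along $p^{-1}(D)$ gives surfaces of genus zero and one. The homology groups of those of genus one determine a symplectic splitting $\V(D)$.

\begin{theorem}\label{main2}
Simple abelian cycles $\A(D)$ with pairwise distinct splittings $\V(D)$ are linearly independent in $\H_{g-1}(\SK(s),\Z)$. Infinitely many splittings occur, so this group has infinite rank.
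\end{theorem}

Now let $h=0$. Then the preimages of simple multicurves are precisely the multicurves in $\S$ formed by $g-1$ separating $s$-invariant curves. Recall that $\H/2\H$ is the space of even subsets of $B$, taken up to complement, and that the intersection form is the parity of the intersection of subsets. Let $V$ be a summand of a symplectic splitting. The three nonzero elements of $V/2V$ are three ways to divide $B$ in two. Their common refinement is a partition $P(V)$ of $B$ into four blocks of odd size.

\begin{definition}
A symplectic splitting is \emph{nested} if, for any two distinct summands $V$ and $V'$, some block of $P(V)$ and some block of $P(V')$ together cover $B$.
\end{definition}

\begin{theorem}\label{main3}
For every $g\ge2$, the assignment $D\mapsto\V(D)$ is a bijection between $\SI_g$-orbits of simple multicurves and nested splittings. The corresponding simple abelian cycles form a basis of the subgroup of $\H_{g-1}(\SI_g,\Z)$ generated by all simple abelian cycles.
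\end{theorem}

\begin{remark}
For $h>0$ we do not determine the relations between simple abelian cycles with the same splitting. In no case do we claim that simple abelian cycles generate the whole top homology group.
\end{remark}

\section{Preliminaries and sketch of proof}

\subsection{Passing to the quotient}
We use the Birman--Hilden theorem \cite{BH} in the following form. A mapping class commuting with $s$ has a representative commuting with $s$, and this representative is unique up to isotopy through such homeomorphisms. Thus there is a homomorphism
\begin{equation}\label{desc}
\SK(s)\to\PMod(S,B),
\end{equation}
where $\PMod(S,B)$ is the mapping class group fixing every point of $B$. Put $\H^-=\{x\in\H\mid sx=-x\}$. This group has rank $2(g-h)>0$. Hence $s\notin\I_g$, and \eqref{desc} is injective.

\subsection{The Johnson kernel and subsurfaces}
We need the following published facts.
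\begin{itemize}
\item[(F1)] The group $\I_g$ is torsion-free. An element of $\I_g$ that preserves a multicurve preserves each component, its orientation, and each complementary region \cite{Ivanov}.
\item[(F2)] We have $\cd\K_g=2g-3$ for $g\ge2$ \cite{BBM}.
\item[(F3)] A nontrivial multitwist about nonseparating curves does not lie in $\K_g$ \cite[Appendix]{BBM}.
\end{itemize}

The group $N(\S,z)$ is torsion-free. Its commutator subgroup is $\wedge^2\H/\Z\omega$, where $\omega$ is dual to the intersection form. Since $g\ge2$, no nonzero multiple of $\omega$ is decomposable. So two elements of $N(\S,z)$ commute only if their homology classes are linearly dependent.

\begin{lemma}\label{restr}
Let $Y\subset\S$ be a compact connected subsurface whose boundary circles are nonseparating in $\S$. Let $\widehat Y$ be obtained by collapsing each boundary circle to a point, and let $q$ be one of these points. Suppose that $f$ represents an element of $\K_g$ and preserves $Y$ and each of its boundary circles. Then the induced homeomorphism $\hat f$ acts trivially on $N(\widehat Y,q)$.
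\end{lemma}

\begin{proof}
Let $c$ be the circle that collapses to $q$. We may assume that $f$ fixes $c$ pointwise. Take $z\in c$. Then $f$ acts on $N(\S,z)$ as conjugation by an element that commutes with $c$. The class $[c]\in\H$ is primitive, so the homology class of this element is a multiple of $[c]$. Therefore $f$ acts as conjugation by a power of $c$.

Choose a tree in $\widehat Y$ containing all the collapsed points. The collapsing map extends to a map $\phi\colon\S\to\widehat Y$ that sends $\S\setminus Y$ into this tree. The homomorphism $\phi_*$ kills $c$. Hence for every $a\in\pi_1(Y,z)$ we have $\hat f_*\phi_*(a)=\phi_*f_*(a)=\phi_*(a)$ in $N(\widehat Y,q)$. The elements $\phi_*(a)$ exhaust this group.
\end{proof}

\begin{remark}\label{free}
Suppose for this remark that $s$ has no fixed points, so that $g=2h-1$. Torsion-free nilpotent groups have unique roots. Hence an automorphism of $N(S,z)$ is determined by its restriction to the image of $\pi_1(\S)$, which has finite index. It follows that the centralizer of $s$ in $\K_g$ embeds in $\K_h$. Now choose $2h-3$ disjoint separating curves on $S$ such that the cover is trivial outside one of the resulting one-holed tori. All their lifts separate $\S$, so the centralizer contains $\Z^{2h-3}$. By (F2), its cohomological dimension is $2h-3=g-2$.
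\end{remark}

\subsection{Simple multicurves}

\begin{lemma}\label{count}
Simple multicurves exist, each has $g-1$ components, and they determine infinitely many splittings.
\end{lemma}

\begin{proof}
Every component of a simple multicurve is null-homologous in $S$, so the pieces form a tree. There are therefore $h$ pieces of type (c). Each of them is covered by two tori with holes. A piece of type (a) is covered by one torus with holes, and the preimage of a piece of type (b) is planar. By \eqref{RH} there are $m-1$ pieces of type (a). The equality $\chi(S\setminus B)=2-2h-2m$ then shows that there are $h$ pieces of type (b). In total there are $g$ pieces and $g-1$ curves.

To construct an example with $h=0$, take nested curves enclosing $3,5,\dots,2m-3$ points of $B$. Let $h\ge1$. The pair $(h,m)$ determines $s$ up to conjugacy, so there is a disk $\Delta\supset B$ outside which the cover is trivial. Take $\partial\Delta$, together with curves that cut $S\setminus\Delta$ into one-holed tori and pairs of pants. Add nested curves in $\Delta$ whose outer sides contain $1,3,\dots,2m-3$ points of $B$. In both cases the resulting multicurve $D$ is simple.

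Choose an arc joining two points of $B$ as follows. If $h=0$, its endpoints lie in the two end pieces. If $h\ge1$, it crosses a piece of type (c) once, along an essential arc. Its preimage is an $s$-invariant curve $\gamma$ whose homology class has nonzero projections to at least two summands of $\V(D)$. A nontrivial power of the twist $T_\gamma$ can preserve a summand $V$ only if $[\gamma]\in V$ or $[\gamma]\perp V$. So no nontrivial power of $T_\gamma$ preserves $\V(D)$. Since $T_\gamma$ commutes with $s$, the images of $D$ under its powers are simple, and their splittings are distinct.
\end{proof}

\subsection{Sketch of the proofs}
Put $G=\SK(s)$. For each nonzero $x\in\H^-$ we construct a polyhedral complex $X_x$, on which $G$ acts so that the stabilizer $G_\sigma$ of a cell $\sigma$ fixes $\sigma$ pointwise. The next two propositions are proved in Sections \ref{sec3} and \ref{sec4}.

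\begin{prop}\label{contr}
The complex $X_x$ is contractible.
\end{prop}

\begin{prop}\label{ineq}
Every cell $\sigma$ of $X_x$ satisfies $\dim\sigma+\cd G_\sigma\le g-1$.
\end{prop}

Together they give $\cd G\le g-1$. They also imply that the top homology groups of the vertex stabilizers embed independently in $\H_{g-1}(G,\Z)$. In Section \ref{sec5} we choose $x$ so that given simple abelian cycles come from vertices in different orbits, and we detect each cycle in its own stabilizer. This use of a generic class $x$ follows \cite{Gaifullin,Sp1}. Theorem \ref{main3} then reduces to a classification of orbits, which is carried out in Section \ref{sec6}.

\section{Complex of symmetric cycles and the spectral sequence}\label{sec3}

\subsection{The complex}
Let $\mathcal C$ be the real vector space generated by isotopy classes of oriented essential curves on $\S$, where reversing the orientation changes the sign. Define an involution of $\mathcal C$ by $\iota=-s_*$. Denote by $U_x$ the set of $\iota$-invariant elements of $\mathcal C$ that are supported on a multicurve and represent $x$.

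Let $L$ be an oriented multicurve with $\iota L=L$. The elements of $U_x$ that are nonnegative combinations of the components of $L$ form a convex polyhedron. If this polyhedron has a point with all coefficients positive, we call it the \emph{cell} with support $L$. These cells cover $U_x$, and we give $U_x$ the weak topology. Define $X_x$ to be the union of the bounded cells. This is a symmetric version of the complex of cycles of \cite{BBM}; for $h=0$ it was introduced in \cite{BCM}.

Suppose that a nonzero nonnegative combination $w$ of the components of $L$ is null-homologous. Then the cell is unbounded in the direction $w+\iota w$. In particular, all curves in the support of a cell of $X_x$ are nonseparating. The group $G$ acts on $X_x$, and by (F1) each cell stabilizer fixes its cell pointwise.

\subsection{Contractibility}
We use level sets of maps to the circle, as in \cite{BBM,Hatcher}, and keep track of the involution.

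\begin{proof}[Proof of Proposition \ref{contr}]
An unbounded cell is a convex polyhedron that contains no line, so it deformation retracts onto its boundary. The dimensions of the cells are bounded. Removing the unbounded cells in order of decreasing dimension shows that $X_x\simeq U_x$. It remains to prove that $U_x$ is contractible.

Take an $s$-invariant triangulation of $\S$ having a fixed point of $s$ as a vertex. Let $\zeta$ be a real simplicial cocycle that is Poincar\'e dual to $x$ and satisfies $s^*\zeta=-\zeta$. Such cocycles exist by averaging. The periods of $\zeta$ are integers, so it integrates to a map $F\colon\S\to\R/\Z$ that is affine on simplices and vanishes at the chosen fixed point. We have $F\circ s=-F$.

If $\theta$ is not the value of $F$ at a vertex, then $F^{-1}(\theta)$ is an oriented closed $1$-manifold representing $x$. Let $L(\theta)\in\mathcal C$ be the sum of its essential components, and put
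$$\Phi(\zeta)=\int_{\R/\Z}L(\theta)\,d\theta .$$
The integrand is a step function, distinct levels are disjoint, and $\iota L(\theta)=L(-\theta)$. Hence $\Phi(\zeta)\in U_x$. In particular, $U_x$ is nonempty.

When $\zeta$ ranges over a bounded set, the levels cross each edge a bounded number of times. So only finitely many elements $L(\theta)$ occur. A small change of $\zeta$ does not alter $L(\theta)$, except when $\theta$ is close to a value of $F$ at a vertex. Thus $\Phi$ is continuous on bounded sets.

Now let $Z\subset U_x$ be compact. Only finitely many curves occur in the supports of its points. Represent them by geodesics of an $s$-invariant hyperbolic metric. Choose the triangulation so that each such geodesic $\gamma$ is a full subcomplex, and so that its simplicial neighbourhood is an annulus. We also require the annuli of disjoint geodesics to be disjoint.

On the annulus of $\gamma$, consider the function on vertices that equals $0$ on $\gamma$, $1/2$ on the left boundary and $-1/2$ on the right boundary. Extend its coboundary by zero to get a cocycle $\zeta_\gamma$ on $\S$. Then $s^*\zeta_\gamma=-\zeta_{\iota\gamma}$, so
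$$\sum w_\gamma\gamma\ \longmapsto\ \Phi\Bigl(\sum w_\gamma\zeta_\gamma\Bigr)$$
is a continuous map from the convex hull of $Z$ in $\mathcal C$ to $U_x$.

For a point of $Z$ the relevant annuli are disjoint. The map $F$ is then locally constant outside them, and its levels inside the annulus of $\gamma$ are copies of $\gamma$ of total measure $w_\gamma$. So our map is the identity on $Z$. Hence every compact subset of $U_x$ is null-homotopic in $U_x$.
\end{proof}

\subsection{The spectral sequence}
Since $X_x$ is contractible, there is a spectral sequence \cite[Section VII.7]{Brown}
$$E^1_{i,j}=\bigoplus_\sigma\H_j(G_\sigma,\Z)\ \Longrightarrow\ \H_{i+j}(G,\Z),$$
where $\sigma$ runs over representatives of the orbits of $i$-cells. Its cohomological version, with arbitrary coefficients, gives
\begin{equation}\label{cdbound}
\cd G\le\sup_\sigma\,(\dim\sigma+\cd G_\sigma).
\end{equation}
Proposition \ref{ineq} says that $E^1_{i,j}=0$ for $i+j\ge g$. So no nonzero differential reaches $E_{0,g-1}$, and we obtain the following statement. It is the analogue of the injectivity results in \cite{BBM,BCM,Gaifullin}.

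\begin{prop}\label{inj}
If $v_1,\dots,v_k$ are vertices of $X_x$ in distinct $G$-orbits, then the natural map $\bigoplus_j\H_{g-1}(G_{v_j},\Z)\to\H_{g-1}(G,\Z)$ is injective.
\end{prop}

\section{Proof of Proposition \ref{ineq}}\label{sec4}

We argue by induction on $g$. By \eqref{cdbound}, we may assume that $\cd\SK(s')\le g'-1$ for every involution $s'$ with a fixed point on a surface of genus $g'$, where $2\le g'<g$.

\subsection{Cutting the quotient surface}
Let $\sigma$ have support $L$, realized by geodesics of an $s$-invariant hyperbolic metric. If $s$ preserves a component of $L$, then it reverses its orientation, because $\iota L=L$. Replace each such component by the two boundary circles of a thin invariant annulus around it. Now $s$ permutes the resulting curves freely. Their images form a multicurve $M\subset S\setminus B$ with even components.

Let $R$ be a piece of $M$. Suppose that it has genus $h_R$, has $k_R\ge1$ boundary circles, and contains $2m_R$ points of $B$. Then
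\begin{equation}\label{euler}
\sum_R(2h_R-2+k_R)=2h-2,\qquad\sum_R m_R=m .
\end{equation}
Denote by $u$ the number of pieces with $m_R=0$.

\begin{lemma}\label{dim}
We have $\dim\sigma\le u$.
\end{lemma}

\begin{proof}
The difference of two points of $\sigma$ is an $\iota$-invariant null-homologous combination of the components of $L$. So it is the boundary of a real linear combination $a$ of the regions of $\S\setminus L$. Replacing $a$ by $(a-s_*a)/2$, we may assume that $s_*a=-a$. Then every $s$-invariant region has coefficient zero. The other regions come in pairs, and each pair lies over a piece with $m_R=0$.
\end{proof}

Let $\widehat R$ be the closed surface obtained from $R$ by collapsing each boundary circle to a marked point, and put $B_R=B\cap R$. By (F1), an element of $G_\sigma$ has a representative that commutes with $s$ and preserves each component of $p^{-1}(M)$ and each complementary region. It therefore induces a mapping class of $\widehat R$ that fixes $B_R$ and the $k_R$ marked points. Denote the group of all these classes by $G_R$.

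\begin{lemma}\label{embed}
The homomorphism $G_\sigma\to\prod_RG_R$ is injective.
\end{lemma}

\begin{proof}
An element of the kernel descends to a multitwist about $M$. So it equals $T$ or $sT$, where $T$ is a multitwist about $L$. The class $sT$ sends $x$ to $-x$, so it is not in $G$. All components of $L$ are nonseparating, and hence $T=1$ by (F3).
\end{proof}

\subsection{Stabilizer dimensions}
We use the Birman exact sequence \cite[Section 4.2]{FM}. On a surface of negative Euler characteristic that already has a puncture, forgetting one further point has a free kernel.

\begin{lemma}\label{pieces}
We have
$$\cd G_R\le\begin{cases}2h_R-2+k_R+m_R&\text{if }m_R>0,\\ 2h_R-3+k_R&\text{if }m_R=0.\end{cases}$$
\end{lemma}

\begin{proof}
Let $Y$ be a component of the preimage of $R$. Its boundary circles are nonseparating, so Lemma \ref{restr} applies to it. The surface $\widehat Y$ has genus $g'<g$.

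\emph{Case 1: $m_R>0$.} Here $\widehat Y$ is a double cover of $\widehat R$ branched over $B_R$, with deck involution $s'$. We have $g'=2h_R+m_R-1$, so the claimed bound is $g'-1+k_R$.

If $g'=0$, then $G_R$ lies in the pure mapping class group of a sphere with $k_R+2$ punctures. That group has cohomological dimension $k_R-1$.

If $g'\ge1$, forget the $k_R$ marked points. The kernel has cohomological dimension at most $k_R$, so it suffices to bound the dimension of the image of $G_R$ in $\PMod(\widehat R,B_R)$ by $g'-1$. For $g'\ge2$, Lemma \ref{restr} shows that this image lies in $\SK(s')$, and we apply the induction hypothesis. For $g'=1$, the surface $\widehat R\setminus B_R$ is a sphere with four punctures. Its pure mapping class group acts faithfully, up to sign, on the homology of the torus $\widehat Y$. So the image is trivial by Lemma \ref{restr}.

\emph{Case 2: $m_R=0$ and $h_R=0$.} Then $k_R\ge3$, and the pure mapping class group of a sphere with $k_R$ punctures has cohomological dimension $k_R-3$.

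\emph{Case 3: $m_R=0$ and $h_R\ge1$.} Forget all marked points except one point $q$. The kernel has cohomological dimension at most $k_R-1$. Let $G'$ be the image of $G_R$. We must show that $\cd G'\le2h_R-2$.

The map $\widehat Y\to\widehat R$ is an unbranched cover of degree at most two. By Lemma \ref{restr}, the group $G'$ fixes pointwise a subgroup of finite index in $N(\widehat R,q)$. Roots are unique in this torsion-free nilpotent group, so $G'$ acts trivially on all of it.

If $h_R=1$, then $G'$ is trivial. Let $h_R\ge2$. Then the image of $G'$ in $\Mod(\widehat R)$ lies in $\K_{h_R}$. The kernel consists of point pushes along loops that are central in $N(\widehat R,q)$. Such loops are null-homologous, so the kernel lies in the commutator subgroup of $\pi_1(\widehat R)$, which is free. By (F2), $\cd G'\le(2h_R-3)+1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ineq}]
Lemmas \ref{embed} and \ref{pieces}, together with \eqref{euler} and \eqref{RH}, give
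$$\cd G_\sigma\le\sum_R\cd G_R\le2h-2+m-u=g-1-u .$$
Now apply Lemma \ref{dim}.
\end{proof}

\section{Proofs of Theorems \ref{main1} and \ref{main2}}\label{sec5}

Let $D_1,\dots,D_k$ be simple multicurves with distinct splittings. For a summand $V$ of one of these splittings and a class $x\in\H$, let $x_V$ be the orthogonal projection of $x$ to $V$.

\subsection{Choice of the homology class}
The following lemma adapts an argument of \cite{Gaifullin} to the subgroup $\H^-$.

\begin{lemma}\label{generic}
There is a class $x\in\H^-$ such that all the projections $x_V$ are nonzero, and $x_V$ is not proportional to $x_{V'}$ whenever $V\ne V'$.
\end{lemma}

\begin{proof}
The projection $\H^-\to V$ is surjective for each $V$. Indeed, if $V$ lies over a piece of type (a), then $V\subset\H^-$. If $V$ lies over a piece of type (c), then $sV$ is another summand of the same splitting, and $v-sv$ projects to $v$ for every $v\in V$.

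For $V\ne V'$, the intersection $V\cap V'$ has rank at most one. So each of the conditions $x_V=0$ and $x_V\in V\cap V'$ defines a proper subspace of $\H^-\otimes\Q$. Take $x\in\H^-$ outside these finitely many subspaces.
\end{proof}

Fix such a class $x$, and let $D$ be one of the $D_j$. We associate with $D$ a vertex of $X_x$.

Consider a piece of type (a) or (c), and a summand $V$ lying over it. The piece contains an even curve $c$ with a lift $\tilde c$ that represents the primitive vector in the direction of $x_V$. For type (c) this is the usual classification of curves on a one-holed torus. For type (a) it is the correspondence between curves on a four-holed sphere and curves on the torus that covers it.

The class $[\tilde c+\iota\tilde c]$ is a positive multiple of the projection of $x$ to $V+sV$. Hence $x$ is represented by a positive combination $v$ of the elements $\tilde c+\iota\tilde c$. Their homology classes are linearly independent, so $v$ is a vertex of $X_x$. The multicurve $M$ associated with $v$ in Section \ref{sec4} consists of the curves $c$. They are disjoint from $D$, so all the elements $\tau_d$ lie in $G_v$.

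\subsection{Detecting an abelian cycle}

\begin{lemma}\label{nonzero}
The abelian cycle of the elements $\tau_d$, where $d$ runs over the components of $D$, has infinite order in $\H_{g-1}(G_v,\Z)$.
\end{lemma}

\begin{proof}
The union $D\cup M$ is a pants decomposition of $S\setminus B$. Since $M$ contains a nonseparating curve in each of the $h$ pieces of type (c), all pieces of $M$ are planar. Regard each of them as a sphere with a puncture for every hole.

Let $d$ be a component of $D$, lying in the piece $R$ of $M$. The two pairs of pants adjacent to $d$ form a four-holed sphere in $R$. Choose one puncture of $R$ behind each of its four holes, and forget all other punctures. This gives a homomorphism from $G_v$ to the pure mapping class group of a four-punctured sphere, which is free of rank two.

The element $\tau_d$ descends to $T_d$ if $d$ is even and to $T_d^2$ if $d$ is odd. So it maps to a free generator or to its square. Any other component $d'$ of $D$ either lies outside $R$, or has at most one of the four chosen punctures on one side. So $\tau_{d'}$ maps to the identity.

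Composing with suitable maps to $\Z$ and letting $d$ vary, we get a homomorphism $G_v\to\Z^{g-1}$ that sends $\tau_d$ to $e_d$ or $2e_d$, where the $e_d$ are the standard generators. The abelian cycle therefore maps to a nonzero element of $\H_{g-1}(\Z^{g-1},\Z)\cong\Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $v_j$ be the vertex associated with $D_j$. The homology classes of the curves in its support span exactly the lines $\Q x_V$ with $V\in\V(D_j)$. By Lemma \ref{generic}, this set of lines determines $\V(D_j)$. Since $G$ acts trivially on $\H$, the vertices $v_j$ lie in distinct orbits. Proposition \ref{inj} and Lemma \ref{nonzero} show that the cycles $\A(D_j)$ are linearly independent. Lemma \ref{count} provides infinitely many splittings.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Proposition \ref{ineq} and \eqref{cdbound} give $\cd G\le g-1$, and Theorem \ref{main2} gives $\H_{g-1}(G,\Z)\ne0$. The centralizer of $s$ in $\K_g$ is torsion-free and contains $G$ with finite index. By Serre's theorem \cite[Section VIII.3]{Brown}, it has the same cohomological dimension.
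\end{proof}

\section{Proof of Theorem \ref{main3}}\label{sec6}

In this section $h=0$, so $s$ acts on $\H$ as $-1$. It also acts as $-1$ on the torsion-free group $\I_g/\K_g\cong\wedge^3\H/\H$, and hence $\SI_g\subseteq\K_g$. A nontrivial permutation of $B$ acts nontrivially on $\H/2\H$, since $|B|\ge6$. Thus $\SI_g=\SK(s)$.

Let $\Gamma\subset\Mod(\S)$ be the group of lifts of elements of $\PMod(S,B)$. By a theorem of A'Campo \cite{ACampo}, its image in $\Sp(2g,\Z)$ is the principal congruence subgroup of level two.

A simple multicurve $D$ now has $g$ pieces, all of type (a). The four holes of a piece divide $B$ into four blocks. If $V$ is the corresponding summand, then the nonzero elements of $V/2V$ are the unions of two blocks. So this partition is $P(V)$.

\begin{lemma}\label{realize}
A splitting has the form $\V(D)$ if and only if it is nested.
\end{lemma}

\begin{proof}
Take two pieces of $D$, and in each of them take the block behind the hole that faces the other piece. These two blocks cover $B$. So $\V(D)$ is nested.

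Conversely, let $\V$ be nested. Take distinct summands $V,V'$ and blocks $I\in P(V)$, $I'\in P(V')$ with $I\cup I'=B$. Then the other three blocks of $P(V')$ lie in $I$, as does the complement of $I'$. It follows that any two blocks of our $g$ partitions are disjoint, or one contains the other, or they cover $B$. Therefore the blocks with at least three elements can be enclosed by disjoint curves on the sphere $S$, with complementary blocks enclosed by the same curve. Let $D$ be the resulting multicurve.

For each $V$, the blocks of $P(V)$ determine a four-holed sphere with odd holes. No curve of $D$ subdivides it, because every such curve has a side whose points of $B$ lie in a single block of $P(V)$. We obtain $g$ distinct pieces with total Euler characteristic $-2g=\chi(S\setminus B)$, so there are no other pieces. Thus $D$ is simple, and $\V(D)$ agrees with $\V$ modulo $2$.

The reduction $\SL(2,\Z)\to\SL(2,\Z/2)$ is onto. So we can choose symplectic bases of corresponding summands that agree modulo $2$. Hence an element of the level two subgroup takes $\V(D)$ to $\V$. Lift it to $\Gamma$ and apply it to $D$.
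\end{proof}

\begin{lemma}\label{orbit}
If $\V(D)=\V(D')$, then $D$ and $D'$ lie in the same $\SI_g$-orbit.
\end{lemma}

\begin{proof}
The partitions $P(V)$ determine how the components of $D$, and those of $D'$, divide $B$. By the change of coordinates principle \cite[Section 1.3]{FM}, some $f\in\Gamma$ takes $D$ to $D'$. It permutes the summands of $\V(D)$ and acts trivially modulo $2$. So it preserves each summand $V$, and acts on it by an element of the level two subgroup of $\SL(V)$.

It suffices to show that the stabilizer of $D$ in $\Gamma$ realizes the whole product of these level two subgroups, for then we can modify $f$ so that it acts trivially on $\H$. The level two subgroup of $\SL(V)$ is generated by $-1$ and squares of transvections. A twist about an even curve inside a piece lifts to a map that acts as the square of a transvection on the corresponding summand, and trivially on the others. All squares of transvections along primitive vectors of that summand arise in this way.

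A twist about a component $d$ of $D$ lifts to a map that acts as $-1$ on the summands on one side of $d$, and as $1$ on the rest. The pieces form a tree, so these lifts together with $s$ realize every choice of signs on the summands.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Lemmas \ref{realize} and \ref{orbit} give the bijection. Inner automorphisms act trivially on homology, so up to sign $\A(D)$ depends only on $\V(D)$. Thus one cycle for each nested splitting suffices to generate the subgroup in question. These cycles are linearly independent by Theorem \ref{main2}.
\end{proof}

\end{document}
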